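\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{On the meromorphic non-integrability of the rattleback problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a heavy balanced ellipsoid rolling without slipping on a plane has no meromorphic first integral independent of the energy whenever its inertia tensor does not commute with its shape tensor. The result holds in the real phase space and covers all parameter values of the ellipsoidal rattleback. The proof rests on the eigenvalues along curves of permanent rotations. Rattlebacks of general convex shape are also discussed.
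\end{abstract}

\section{Introduction}

A rattleback is a convex top whose axes of inertia are turned with respect to its axes of curvature. It has a preferred direction of spin: started the other way, it begins to rock and then turns round. Walker \cite{Wal} traced this asymmetry to the equations linearized about a vertical rotation. Karapetyan \cite{Kar} showed that such a rotation can be asymptotically stable, and strange attractors were later found numerically \cite{BM03}. As Kozlov \cite{Koz} observed, an attracting equilibrium on an energy level obstructs regular first integrals. This argument needs parameters for which an attractor is known. It also says nothing about meromorphic integrals, which a node may well possess.

We consider the ellipsoid $\langle B^{-1}r,r\rangle=1$, where $B$ is positive definite with eigenvalues $b_1^2,b_2^2,b_3^2$. Its centre of mass is its geometric centre, and $\Theta$ is its inertia tensor divided by the mass, also positive definite. We write $[\,,\,]$ for the cross product and identify scalars with multiples of the identity. Let $\omega$ be the angular velocity and $\gamma$ the unit vertical vector, both in the body frame. The point of contact $r$ and the angular momentum $M$ about it are given by
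\[
s=\langle B\gamma,\gamma\rangle^{1/2},\qquad r=-B\gamma/s,\qquad M=U\omega,\qquad U=\Theta+|r|^2-r\otimes r .
\]
With gravity $g>0$, the equations of motion on $\R^3\times S^2$ are \cite{BM02}
\begin{equation}\label{eqs}
\dot M=[M,\omega]+[\dot r,[\omega,r]]+g[r,\gamma],\qquad \dot\gamma=[\gamma,\omega].
\end{equation}
They preserve the energy $H=\frac12\langle M,\omega\rangle+gs$. We assume throughout that
\begin{equation}\label{tri}
2\langle\Theta v,v\rangle\le\tr\Theta\quad\text{if $v$ is a common unit eigenvector of $\Theta$ and $B$}.
\end{equation}
This triangle inequality holds for every real body.

A function on an open subset of $\R^3\times S^2$ is called \emph{meromorphic} if it is locally a quotient of complex-valued real-analytic functions. An \emph{additional integral} is a meromorphic first integral $F$ with $dF\wedge dH\not\equiv0$.

The closest earlier work is that of Dullin and Tsygvintsev \cite{DT}. They take $B$ diagonal and
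\begin{equation}\label{DT}
\Theta_{13}=\Theta_{23}=0,\qquad\Theta_{12}>0,\qquad b_1>b_2,\qquad \Theta_{33}<\Theta_{11}+\Theta_{22},
\end{equation}
and study the monodromy along a non-mechanical complex orbit. They exclude a new integral analytic in $(\omega,\gamma,s)\in\C^7$ under a hyperbolicity condition: the roots of a certain cubic must be non-real, with pairwise different imaginary parts. They exclude meromorphic integrals only when the variational equations branch logarithmically, and they leave the remaining cases open. We remove both restrictions. We also drop the assumption of a common axis and work in the real domain.

The paper has the following plan. Section \ref{s2} describes the permanent rotations and Section \ref{s3} their spectrum. Section \ref{s4} treats bodies for which $\Theta$ and $B$ have no common axis, and Section \ref{s5} those for which they have one. In the latter case some ellipsoids of revolution escape the spectral test, and they are treated in Section \ref{s6}. Together these sections prove our main result.

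\begin{thm}\label{main}
If $\Theta B\ne B\Theta$, then \eqref{eqs} has no additional integral on $\R^3\times S^2$, nor on any connected open set containing the sphere $\{\omega=0\}$.
\end{thm}

This answers the question of \cite{DT} for all parameters \eqref{DT}. Indeed, an integral meromorphic in $(\omega,\gamma,s)\in\C^7$ and independent of $H$ and $|\gamma|^2$ restricts to an additional integral on a generic real level $|\gamma|^2=l$. On that level the system is \eqref{eqs} with $g$ replaced by $g\sqrt l$. Theorem \ref{convex} in Section \ref{s5} gives a local result for rattlebacks of general convex shape.

\subsection*{Bodies with aligned axes}

The hypothesis $\Theta B\neq B\Theta$ cannot simply be omitted. The Chaplygin ball and the bodies of revolution have additional real-analytic integrals \cite{BM02}. When $\Theta$ and $B$ commute the body is not a rattleback, and we prove nothing about it.

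\section{The permanent rotations}\label{s2}

We have $U\gamma=(\Theta-B)\gamma+|r|^2\gamma$. Suppose that
\begin{equation}\label{perm}
(\Theta-\kappa B)\gamma=\mu\gamma,\qquad \kappa=1+\nu,\qquad \nu=\frac g{s\Omega^2}.
\end{equation}
Then $U\gamma=(\mu+|r|^2)\gamma-\nu sr$, and so $(\omega,\gamma)=(\Omega\gamma,\gamma)$ is an equilibrium of \eqref{eqs}. These are the well-known permanent rotations; see \cite{BiM}.

By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, an orthonormal eigenbasis of $\Theta-\kappa B$ can be chosen analytic in $\kappa\in\R$, and analytic in $1/\kappa$ near $\kappa=\infty$. We call such an analytic eigenvector $\gamma(\kappa)$ a \emph{branch}. For $\kappa>1$ it gives real equilibria. As $\kappa\to\infty$ they tend to a rest position, in which an axis of the ellipsoid is vertical. The value $\kappa=1$ corresponds to infinitely fast rotation. All branches lie over the cubic curve
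\[
Z:\quad\det(\Theta-\kappa B-\mu)=0 .
\]

\begin{lem}\label{cases}
Suppose that $\Theta$ and $B$ have no common eigenvector. Then either $Z$ is irreducible, or there is a plane $\Pi$ on which both $\langle\Theta\gamma,\gamma\rangle$ and $\langle B\gamma,\gamma\rangle$ are multiples of $|\gamma|^2$.
\end{lem}

\begin{proof}
If $Z$ is reducible, some branch has the eigenvalue $\mu=\mu_0-\kappa b^2$ with real constants $\mu_0,b^2$. Put $D=\Theta-\mu_0$ and $N=B-b^2$. Differentiating $(D-\kappa N)\gamma=0$ gives $(D-\kappa N)\gamma^{(j)}=jN\gamma^{(j-1)}$. Hence
\[
\langle N\gamma,\gamma\rangle=\langle N\gamma',\gamma\rangle=\langle N\gamma'',\gamma\rangle=0 .
\]
It follows that $\langle N\gamma',\gamma'\rangle=0$ and $\langle(D-\kappa N)\gamma',\gamma'\rangle=0$. A constant $\gamma$ would be a common eigenvector, so $\gamma'\neq0$ for some $\kappa$. The forms $N$ and $D$ then vanish on the plane spanned by $\gamma$ and $\gamma'$.
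\end{proof}

\section{The variational equations and their spectrum}\label{s3}

At a permanent rotation write $r=-s\gamma+q$ with $q\perp\gamma$, and put $A=\langle U\gamma,\gamma\rangle$. On the horizontal plane $\gamma^\perp$ we use the rotation $J=[\gamma,\cdot\,]$, the compression $U_h$ of $U$, and the restriction $S$ of $B-r\otimes r$. Let $V$ be the Schur complement of $A$ in $U$. It is positive definite, and we put $\Delta=\det V$.

\begin{prop}\label{var}
The eigenvalues of the variational equations at \eqref{perm} are $0$ and $\Omega\ell_1,\dots,\Omega\ell_4$, where the $\ell_j$ are the roots of $P(\ell)=\det\cM(\ell)$. Here, with $\Lambda=\ell J-1$,
\begin{equation}\label{M}
\cM=-\Lambda(U_h\Lambda+S+A)+\nu(S-s^2)-\frac\nu A(\Lambda-1)(q\otimes q)\bigl(S-\nu s^2(\Lambda-1)\bigr).
\end{equation}
The coefficient of $\ell^2$ in $\cM$ is $\adj V$, so $P=\Delta\ell^4+\cdots$.
\end{prop}

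The proof and the entries of $\cM$ are given in the Appendix.

A \emph{resonance} of a branch is a non-zero $k\in\Z^4$ such that $\sum k_j\ell_j\equiv0$ on an interval of $\kappa$, for some analytic numbering of the roots. Equivalently,
\[
\Phi_k=\prod_{\pi\in S_4}\ \sum_jk_j\ell_{\pi(j)}
\]
vanishes identically. This product is a polynomial in the coefficients of $P/\Delta$, which are rational in $\kappa$ and $\gamma$. It is unchanged by $\gamma\mapsto-\gamma$, which reverses the signs of the roots. Hence a resonance persists, up to the order of its entries, under complex continuation. If $Z$ is irreducible, then $\Phi_k$ is a rational function on $Z$, and the three branches have the same resonances.

\begin{lem}\label{res}
If an additional integral exists near a real equilibrium of a branch, or near its limiting rest position, then the branch has a resonance.
\end{lem}

\begin{proof}
We use the following form of Poincar\'e's criterion \cite[Theorem 1]{CLZ}. At an equilibrium of an analytic vector field with eigenvalues $\lambda_j$, the number of independent meromorphic integrals is at most the rank of the lattice of integer relations $\sum k_j\lambda_j=0$. We have two integrals, and the zero eigenvalue accounts for rank one. So for each $\kappa$ in an interval, some $\Phi_k$ with $k\ne0$ vanishes. There are only countably many $k$, so one $\Phi_k$ vanishes identically.
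\end{proof}

The next two lemmas describe the two ends of a branch.

\begin{lem}[slow rotations]\label{slow}
Let $B$ be diagonal with $b_3\ne b_1,b_2$, and let the branch tend to $e_3$ as $\nu\to\infty$. Take $V$ and $\Delta$ at the limit, and put
\[
N=\diag(b_1^2-b_3^2,\ b_2^2-b_3^2),\qquad\varepsilon=V_{12}(b_2^2-b_1^2).
\]
Let $-\sigma_1^2,-\sigma_2^2$ be the eigenvalues of $(\adj V)^{-1}N$. They are real and non-zero, and they have opposite signs exactly when $b_3$ is the middle semi-axis. Moreover:
\begin{enumerate}
\item[(a)] The roots of $P$ are asymptotic to $\pm\sigma_j\sqrt\nu$.
\item[(b)] $\varepsilon\neq0$ if and only if $b_1\ne b_2$ and $(\Theta^{-1})_{12}\neq0$.
\item[(c)] If $\varepsilon\ne0$, then $\sigma_1^2\ne\sigma_2^2$ and the roots are $\pm\sigma_j\sqrt\nu+\eta_j+o(1)$, where
\[
(\eta_1,\eta_2)=\frac{\varepsilon}{2\Delta(\sigma_1^2-\sigma_2^2)}\,(-\sigma_1^2,\ \sigma_2^2).
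\]
\end{enumerate}
\end{lem}

\begin{proof}
The statements on signs hold because $\adj V$ is positive definite. Since $\gamma-e_3$ and $q$ are $O(1/\nu)$, formula \eqref{M} gives
\[
\nu^{-1}\cM(x\sqrt\nu)=x^2\adj V+N+\nu^{-1/2}xJ(c-N)+O(1/\nu)
\]
with a scalar $c$. We have $\tr(\adj N\,J(c-N))=0$ and $\tr(VJ(c-N))=\varepsilon$. Therefore
\[
\nu^{-2}P(x\sqrt\nu)=\Delta(x^2-\sigma_1^2)(x^2-\sigma_2^2)+\nu^{-1/2}\varepsilon x^3+O(1/\nu).
\]
This gives (a). It also gives (c), since for $\varepsilon\neq0$ the matrix $\adj V$ is not proportional to $N$. Finally $V_{12}=\Theta_{12}-\Theta_{13}\Theta_{23}/\Theta_{33}$, which gives (b).
\end{proof}

\begin{lem}[fast rotations]\label{fast}
Let $v_1,v_2,v_3$ be an orthonormal eigenbasis of $\Theta-B$ with eigenvalues $c_1,c_2,c_3$. For $\kappa=1$ and $\gamma=v_3$, the roots of $P$ are $\pm\ii$ and the roots of a real quadratic. Their sum vanishes if and only if $(c_1-c_2)\langle B^{-1}v_1,v_2\rangle=0$.
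\end{lem}

\begin{proof}
For $\nu=0$ we have $\cM=-\Lambda(\ell U_hJ+A+S-U_h)$ and $\det\Lambda=\ell^2+1$. In the basis $v_1,v_2$ one has $A+S-U_h=\diag(c_3-c_1,c_3-c_2)$. So the coefficient of $\ell$ in the determinant of the second factor is $\pm(c_1-c_2)S_{12}$. In the same basis $S_{12}=B_{12}-B_{13}B_{23}/B_{33}$, which is a non-zero multiple of $(B^{-1})_{12}$.
\end{proof}

\section{Non-existence of additional integrals in the case without a common axis}\label{s4}

In this section $\Theta$ and $B$ have no common eigenvector. We find a branch without resonances in each of the cases allowed by Lemma \ref{cases}. By Lemma \ref{res}, this proves Theorem \ref{main} for such bodies.

\begin{prop}\label{triaxial}
If $Z$ is irreducible and the $b_j$ are distinct, there is no resonance.
\end{prop}

\begin{proof}
Let $k$ be a resonance. On the branch tending to the middle axis, one of $\sigma_1,\sigma_2$ is real and the other imaginary. By Lemma \ref{slow}(a), $k$ takes equal values on each pair of roots $\pm\sigma_j\sqrt\nu$. So $k=(a,a,a',a')$ up to order.

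In the axes of the ellipsoid, at least two of the three entries of $\Theta^{-1}$ above the diagonal are non-zero, since otherwise there would be a common eigenvector. By Lemma \ref{slow}(b), $\varepsilon\neq0$ on the branch tending to the longest axis or on the one tending to the shortest. On that branch $\sigma_1^2$ and $\sigma_2^2$ are different and have the same sign. Here too $k$ takes equal values on each pair, since otherwise $\sigma_1=\pm\sigma_2$. The terms of order one in Lemma \ref{slow}(c) now give $a\sigma_1^2=a'\sigma_2^2$, up to exchanging $a$ and $a'$. Thus $aa'>0$.

Now let $\kappa\to1$ on any of the three branches. The roots become $\ii,-\ii,\ell_3,\ell_4$. If $\ell_3,\ell_4$ are not real, they are conjugate, and the real part of the resonance gives $\ell_3+\ell_4=0$. If they are real, the imaginary part shows that $k$ takes equal values on $\pm\ii$. It then takes equal values on $\ell_3,\ell_4$, and again $\ell_3+\ell_4=0$.

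By Lemma \ref{fast}, $(c_i-c_j)\langle B^{-1}v_i,v_j\rangle=0$ for all $i,j$. This says that $\Theta-B$ commutes with $B^{-1}$, a contradiction.
\end{proof}

\begin{prop}\label{spheroid}
If $Z$ is irreducible and $b_1=b_3=b\ne b_2$, there is no resonance.
\end{prop}

\begin{proof}
Choose $e_1,e_3$ so that $\Theta_{13}=0$. Since there is no common eigenvector, $\Theta_{12}\neq0$ and $\Theta_{11}\ne\Theta_{33}$. We may assume $\Theta_{33}>\Theta_{11}$. The three branches tend to $e_1,e_2,e_3$.

Consider the branch tending to $e_3$. In the Appendix take $j_2$ parallel to $[\gamma,e_2]$. Then $\beta=0$, and with $y=\ell^2+1$,
\[
P=(u_2\ell^2+X_1)(V_{11}\ell^2+X_2)-(uy+Y_2\ell)(uy-Y_1\ell).
\]
The odd part of $P$ is $u(Y_1-Y_2)\,\ell y$. As $\nu\to\infty$,
\[
X_1/\nu\to b_2^2-b^2,\qquad X_2\to\Theta_{33}-\Theta_{11},\qquad u(Y_1-Y_2)\to\pm\Theta_{12}(b_2^2-b^2),
\]
and the other coefficients stay bounded. Hence two roots $\ell_3,\ell_4$ tend to non-zero, purely imaginary, opposite limits. The other two satisfy $\ell_{1,2}\sim\pm\sigma\sqrt\nu$ with $\sigma\neq0$, and $\ell_1+\ell_2$ has a non-zero real limit.

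A resonance must therefore have $k_1=k_2$. Its real and imaginary parts in the limit then give $k_1=0$ and $k_3=k_4$. So $\ell_3+\ell_4\equiv0$, and the odd part of $P$ vanishes at $\ell_3$. Thus $\ell_3\equiv\pm\ii$, and $P(\ii)P(-\ii)$ vanishes on all of $Z$. But by Lemma \ref{slow}(a), all four roots are unbounded on the branch tending to $e_2$.
\end{proof}

\begin{prop}\label{circular}
If the plane $\Pi$ of Lemma \ref{cases} exists, its unit vectors form a branch without resonances.
\end{prop}

\begin{proof}
Scale lengths so that $\langle B\gamma,\gamma\rangle=|\gamma|^2$ on $\Pi$. Let $j_1$ be a unit normal to $\Pi$, and put $I=\langle\Theta j_1,j_1\rangle$. For $\gamma\in\Pi$,
\[
B\gamma=\gamma+w\,j_1,\qquad\Theta\gamma=\mu_0\gamma+\tilde w\,j_1,
\]
where $w$ and $\tilde w$ are real linear forms in $\gamma$. They are independent, since a common zero would be a common eigenvector. So \eqref{perm} holds with $\kappa=\tilde w/w$.

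Let $\gamma$ go to infinity on the complex conic $\langle\gamma,\gamma\rangle=1$ in $\Pi\otimes\C$. Then $w\to\infty$, and $\nu$ has a finite non-real limit. The quantities of the Appendix are
\begin{gather*}
s=1,\quad |q|^2=w^2,\quad A=\mu_0+w^2,\quad u_1=I+1,\quad u_2=A+1,\\
S_1=-w^2+O(1),\quad S_2=1,\quad \beta=w(j_2),\quad u=\tilde w(j_2).
\end{gather*}
Hence $f=\nu+O(w^{-2})$, $X_2=0$, $\beta^2=-w^2+O(1)$, and $\kappa\beta-u=C/w$ with a constant $C\ne0$. It follows that
\begin{align*}
\cM_{11}&=w^2(\ell^2-3\nu)+\beta\ell+O(1),\\
\cM_{12}&=\beta(2\nu-\kappa\ell^2)-(I+1-2\nu^2)\ell+O(1/w),\\
\cM_{21}&=\kappa w^2\ell-\kappa\beta\ell^2+O(1),\\
\cM_{22}&=-\kappa\beta\ell+(I+1-\nu^2)\ell^2+O(1/w).
\end{align*}
Therefore $P=\kappa\nu\beta w^2\,\ell(\ell^2+1)+w^2\ell^2E(\ell)+O(w)$, where
\[
E(\ell)=(\ell^2-3\nu)(I+1-\nu^2)+\kappa(I+2-2\nu-2\nu^2+\kappa\ell^2).
\]
We find $E(\pm\ii)=\nu(\nu^2-4\nu-5-2I)$. This polynomial in $\nu$ has only real roots, so its limit is non-zero.

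Thus $P$ has one unbounded root, two roots $\pm\ii+C'/w+O(w^{-2})$ with the same $C'\ne0$, and one root $O(w^{-2})$. The last root is not identically zero, because $P(0)=-(\kappa\beta-u)(\kappa\beta-u+2f\beta)\not\equiv0$. In a resonance, the coefficient of the unbounded root must vanish. The terms of order $1$ and $1/w$ then show that the next two coefficients vanish, and hence so does the last.
\end{proof}

\section{Non-existence of additional integrals in the case of a common axis}\label{s5}

Let $e_3$ be a common eigenvector and let $B$ be diagonal. Then $\Theta B\neq B\Theta$ means that $\Theta_{12}\ne0$ and $b_1\ne b_2$. We use the branch $\gamma\equiv e_3$ of vertical rotations. On it $q=0$, $s=b_3$ and $S=\diag(S_1,S_2)$ with $S_j=b_j^2$. Put
\[
u_j=\Theta_{jj}+s^2,\qquad n_j=S_j-s^2,\qquad c=\Theta_{11}+\Theta_{22}-\Theta_{33}+s^2 .
\]
By \eqref{tri}, $c>0$. With $y=\ell^2+1$, the Appendix gives
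\[
\cM=\begin{pmatrix}u_2y-c+\kappa n_1&-\Theta_{12}y-(c-n_2)\ell\\-\Theta_{12}y+(c-n_1)\ell&u_1y-c+\kappa n_2\end{pmatrix}.
\]
Hence
\begin{equation}\label{P}
P=y(\Delta y+\varepsilon\ell+p+d_1\nu)-d_0\nu+n_1n_2\nu^2,
\end{equation}
where $\Delta=u_1u_2-\Theta_{12}^2$, $\varepsilon=\Theta_{12}(n_2-n_1)\ne0$, and
\begin{gather*}
d_1=u_1n_1+u_2n_2,\qquad d_0=c(n_1+n_2)-2n_1n_2,\\
p=d_1+n_1n_2-c(\Theta_{33}+S_1+S_2-s^2).
\end{gather*}

\begin{prop}\label{vertical}
The vertical rotations have no resonance, except possibly when $n_1n_2=0$ and $P=(\ell-\alpha)P_3$, with a constant $\alpha\ne0$ and a cubic $P_3$ irreducible over $\C(\nu)$.
\end{prop}

\begin{proof}
Any division of the roots into two pairs gives a factorization
\[
P/\Delta=(y+v_1\ell+t_1)(y+v_2\ell+t_2)
\]
with coefficients algebraic in $\nu$. Comparison with \eqref{P} gives $v_1+v_2=\varepsilon/\Delta\neq0$ and $v_1t_2+v_2t_1=0$. So $t_1=v_1\theta$ and $t_2=-v_2\theta$ for some $\theta$. The remaining coefficients give
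\begin{equation}\label{pair}
(v_1-v_2)\theta+v_1v_2=\frac{p+d_1\nu}\Delta,\qquad v_1v_2(\theta^2+1)=\frac{d_0\nu-n_1n_2\nu^2}\Delta .
\end{equation}

\emph{First, $v_1\not\equiv v_2$.} Otherwise $v_1=v_2=\varepsilon/2\Delta$, so that $d_1=0$ and $p>0$. But $d_1=0$ forces $n_1n_2<0$. Then $S_1+S_2>s^2$, and so $p<0$.

\emph{Second, $P$ has no quadratic factor over $\C(\nu)$.} The roots are $O(\sqrt\nu)$, so such a factorization would have constant $v_j$ and a polynomial $\theta$ of degree at most one. If $n_1n_2=0$, then $d_0\neq0$. The right side of the second equation \eqref{pair} then has degree exactly one, which is impossible for the left side. If $n_1n_2\ne0$, that equation gives $\theta(0)=\pm\ii$. On the other hand, the coefficients of $\nu$ in $t_1,t_2$ are the numbers $-\sigma_j^2$ of Lemma \ref{slow}, which are real and distinct. So complex conjugation fixes each factor and $\theta$ is real, a contradiction.

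A root of $P$ in $\C(\nu)$ must be a constant $\alpha$, and by \eqref{P} this requires $n_1n_2=0$. If, say, $n_1=0$, then $P(0)=(u_2-c)(u_1-c+\kappa n_2)-\Theta_{12}^2\not\equiv0$, so $\alpha\ne0$. This is the exceptional case of the statement.

It remains to consider an irreducible $P$. Its Galois group is transitive, so it contains the Klein four-group or a $4$-cycle. The rational linear relations among the roots form an invariant subspace of $\mathbb Q^4$. Under either subgroup, $\mathbb Q^4$ is a sum of pairwise non-isomorphic irreducible subspaces. Each of them contains, up to order, one of the vectors
\[
(1,1,1,1),\qquad(1,1,-1,-1),\qquad(1,-1,0,0).
\]
None of these is a resonance: the first because $\varepsilon\ne0$, the second because $v_1\not\equiv v_2$, and the third because the roots are distinct.
\end{proof}

By Lemma \ref{res}, this proves Theorem \ref{main} outside the exceptional case.

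Equations \eqref{eqs} hold for any strictly convex body, with $r(\gamma)$ the point of contact and $s=-\langle r,\gamma\rangle$. For vertical rotations, the only property of the shape that we used is $\delta r=-S\,\delta\gamma/s$. This holds for any such body, with $S_j=sR_j$, where the $R_j$ are the principal radii of curvature. We have therefore also proved the following.

\begin{thm}\label{convex}
Let a body with an analytic surface of positive curvature rest with its centre of mass at height $s$ above the point of contact. Suppose that the vertical is a principal axis of inertia. Let $e_1,e_2$ be the principal directions of curvature at the point of contact, and $R_1,R_2$ the radii of curvature. If $\Theta_{12}\ne0$, $\Theta_{33}\le\Theta_{11}+\Theta_{22}$ and the numbers $R_1,R_2,s$ are distinct, then there is no additional integral in any neighbourhood of the rest position, or of any vertical rotation.
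\end{thm}

\section{Non-existence of additional integrals in the resonant case}\label{s6}

We now treat the exceptional case of Proposition \ref{vertical}. We may assume $b_1=b_3=b$ and $n=b_2^2-b^2\neq0$, and we keep the constants $u_2$ and $\Delta$ of Section \ref{s5}.

The coefficient of $\nu$ in \eqref{P} is $n(u_2\ell^2-\Theta_{11}+\Theta_{33})$. Hence $\Theta_{11}-\Theta_{33}=u_2\alpha^2\ne0$. Let $\ell_1,\ell_2,\ell_3$ be the roots of $P_3$. None of them is constant, but their sum is. As $\nu\to\infty$, we have $\ell_1\to-\alpha$, while $\ell_2$ and $\ell_3$ grow like opposite multiples of $\sqrt\nu$.

Write $\gamma=(\sqrt{1-\zeta^2}\sin\varphi,\ \zeta,\ \sqrt{1-\zeta^2}\cos\varphi)$, so that
\[
r=-b\gamma-(n/b)\,\zeta e_2+O(\zeta^2).
\]
Put $\Omega=\langle\omega,\gamma\rangle$ and $L=\langle M,\gamma\rangle$. The argument depends on the constant
\[
\chi=u_2(\Theta_{11}-\Theta_{33})-\Theta_{12}^2=\Delta-u_2(\Theta_{33}+b^2).
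\]

\begin{prop}\label{nonhess}
If $\chi\ne0$, there is no additional integral near the rest position $O=(0,e_3)$.
\end{prop}

\begin{proof}
Let $\cX$ be the vector field \eqref{eqs}, and suppose that $F$ is an additional integral. We restrict the leading term of $F$ to a formal slow manifold and show that it cannot be rational in the velocities.

\emph{Step 1: the slow manifold.} At $O$ the eigenvalues are $\pm\sigma\ne0$ and a triple zero, with generalized kernel $\zeta=\dot\zeta=0$. By the Poincar\'e--Dulac theorem \cite{Arn}, there are formal coordinates $\xi\in\C^3$, $z_+$, $z_-$ in which
\[
\dot\xi=\cY(\xi)+O(z_+z_-),\qquad\dot z_\pm=z_\pm\bigl(\pm\sigma+a_\pm(\xi)+O(z_+z_-)\bigr),\qquad a_\pm(0)=0 .
\]
The manifold $\cW=\{z_\pm=0\}$ is the only formal invariant manifold tangent to the generalized kernel. So it is preserved by the time reversal $\omega\mapsto-\omega$. It contains the rest positions $\omega=0$, $\zeta=0$, and the vertical rotations.

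We use $\varphi$, $w=\dot\varphi$ and $\Omega$ as coordinates on $\cW$, and we let $\fm$ be the ideal $(w,\Omega)$. The series $\zeta,\dot w,\dot\Omega$ are even in the velocities and vanish at rest, so they lie in $\fm^2$. Hence $\cY$ raises the $\fm$-order by at least one, and $\dot\zeta\in\fm^3$.

\emph{Step 2: the leading term of $F$.} Order the monomials $z_+^iz_-^j$ by total degree and then by $i$. Let $G(\xi)z_+^iz_-^j$ be the quotient of the lowest terms of the numerator and denominator of $F$. Then
\[
\cY G=-\bigl((i-j)\sigma+ia_++ja_-\bigr)G .
\]
By Step 1 the bracket lies in $\fm$. So $i=j$, and calling this integer $m$ we have
\begin{equation}\label{cof}
\cY G=-m(a_++a_-)G,\qquad G\ne0 .
\end{equation}

We claim that we may assume $m\ne0$. Expand any non-zero integral of $\cY$ in powers of $(\varphi,w)$ over the field $\C((\Omega))$. Its lowest part is an integral of the linearization of $\cY$ along the vertical rotations $\varphi=w=0$. The eigenvalues $\Omega\alpha$ and $\Omega\ell_1$ of this linearization are independent over $\Z$. So the lowest part does not depend on $(\varphi,w)$.

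If $m=0$, then $G$ is such an integral; let $G_*(\Omega)$ be its lowest part. On the vertical rotations $H-gb=\Theta_{33}\Omega^2/2$. So there are Laurent series $h_1,h_2$ in $H-gb$ which equal $G_*(\Omega)+G_*(-\Omega)$ and $G_*(\Omega)G_*(-\Omega)$ there. On $\cW$ the integral $G^2-h_1G+h_2$ has no part of order zero, so it vanishes. The formal integral $F^2-h_1F+h_2$ is not zero, because $F$ is independent of $H$. Its lowest term therefore has $m\neq0$, and we use it in place of $F$.

\emph{Step 3: the lowest order in the velocities.} Put
\[
A=\Theta_{33}+(\Theta_{11}-\Theta_{33})\sin^2\varphi,\qquad D=u_2\Theta_{33}+\chi\sin^2\varphi,\qquad v=w\sqrt D .
\]
To lowest order on $\cW$,
\[
L=A\Omega-\Theta_{12}w\sin\varphi,\qquad 2(H-gb)=(L^2+v^2)/A .
\]
The derivative $\dot L=\langle\gamma,[\dot r,[\omega,r]]\rangle$ vanishes when $\zeta=\dot\zeta=0$, so it lies in $\fm^3$. Thus the lowest part $\cY_1$ of $\cY$ is given by
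\[
\sqrt D\,\dot\varphi=v,\qquad\dot L=0,\qquad\sqrt D\,\dot v=(L^2+v^2)\frac{A'}{2A}.
\]

In the normal coordinates, $a_++a_-=\dv\cX-\dv\cY$ on $\cW$. We compute this modulo the ideal $(w)+\fm^2$. A change of volume forms adds a term $\cY(\log\text{unit})$, which lies in this ideal. The formula for $\cY_1$ shows that $\dv\cY$ lies in it too. For the volume form $dM\wedge d\gamma$, the function $\dv\cX$ is linear in $\omega$. Hence
\[
a_++a_-\equiv\vartheta(\varphi)\,\Omega,
\]
where $\vartheta$ is the value of $\dv\cX$ at $\omega=\gamma$, $\zeta=0$.

At such a point the equation for $M$ contributes nothing to the divergence. Indeed, $U$ is symmetric, and both $\dot r$ and $[\omega,r]$ vanish. A variation $x$ of $\gamma$ at fixed $M$ gives $\delta\omega=U^{-1}Sx$, where $S=b^2+n\,e_2\otimes e_2$ on $\gamma^\perp$. Therefore
\[
\vartheta=\tr(JU^{-1}S)=n\langle U^{-1}e_2,\partial_\varphi\gamma\rangle=-\frac{n\,\Theta_{12}\Theta_{33}\cos\varphi}{\Theta_{33}\Delta+b^2\chi\sin^2\varphi},
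\]
the last denominator being $\det U$.

\emph{Step 4: the contradiction.} The lowest part $G_0$ of $G$ in the $\fm$-order is a homogeneous rational function of $(L,v)$ over $\C((\varphi))$. Set $L=1$ and write
\[
G_0=g_0(\varphi)\prod_i(v-v_i(\varphi))^{m_i}
\]
with distinct Puiseux series $v_i$. By \eqref{cof}, $\cY_1G_0/G_0$ is a polynomial in $v$. So each curve $v=v_i$ is invariant, which means that $1+v_i^2=C_iA$ with a constant $C_i$. In particular $v_i\neq0$. Evaluating $\cY_1G_0/G_0$ at $v=0$, where $\Omega=1/A$, we obtain
\[
2m\vartheta\sqrt D=A'\sum_im_i/v_i .
\]
With $x=\sin\varphi$ and a constant $C\ne0$, this is the following identity between algebraic functions:
\[
\frac{C\sqrt{u_2\Theta_{33}+\chi x^2}}{x\,(\Theta_{33}\Delta+b^2\chi x^2)}=\sum_i\frac{m_i}{\sqrt{C_iA-1}} .
\]
Since $\chi\neq0$, the second factor of the denominator on the left has a zero $x_0\ne0$. The numerator does not vanish there, because $\Delta-b^2u_2=\Theta_{11}u_2-\Theta_{12}^2>0$. So the left side has a pole at $x_0$. Each $C_iA-1$ is a non-zero even polynomial in $x$ of degree at most two, so the right side is $O(|x-x_0|^{-1/2})$. This is a contradiction.
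\end{proof}

The condition $\chi=0$ is of Hess type: it says that the form $(\Theta+b^2)^{-1}$ is scalar on the plane $e_2^\perp$. In this case there is an explicit heteroclinic cycle. We apply to it Ziglin's idea \cite{Zig} of using only those monodromy loops which stay close to a real orbit.

\begin{prop}\label{hess}
If $\chi=0$, there is no additional integral in a connected neighbourhood of the circle $\{\omega=0,\ \zeta=0\}$.
\end{prop}

\begin{proof}
Put $U_0=\Theta+b^2$, $a=\Theta_{33}+b^2$, $h=\Theta_{12}/\Delta$ and $\tau=[\gamma,e_2]$. Since $\chi=0$, we have $U_0^{-1}\tau=\tau/a+h\gamma_3e_2$. Introduce
\[
x_1=\langle M,e_2-\zeta\gamma\rangle,\qquad x_2=\langle M,\tau\rangle,\qquad x_3=\zeta .
\]
The surface $x=0$ is invariant. On it $L=\Theta_{33}\Omega$ is constant, $\omega=\Omega(\gamma-ah\gamma_1e_2)$, and $H=gb+\Theta_{33}\Omega^2/2$. The tangential eigenvalue at $\gamma=e_3$ is $ah\Omega$. So $ah$ is the constant root $\alpha$, and $z=\gamma_3=\cos\varphi$ satisfies
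\[
\dot z=\alpha\Omega(z^2-1).
\]

To first order in $x$ we have $M=U_0\omega-b^2\Omega\gamma-n\zeta(\Omega e_2+\omega_2\gamma)$, and the horizontal part of $\dot M+[\omega,M]$ is $(gn/b)\zeta\tau$. Also $\dot\zeta=-\langle U_0\omega,U_0^{-1}\tau\rangle$. The normal variational equations are therefore
\begin{equation}\label{nve}
\begin{gathered}
\dot x_1=\Omega x_2,\qquad\dot x_2=-\Omega x_1+(gn/b)x_3,\\
\dot x_3=-x_2/a-hz\bigl(x_1+(\Theta_{33}+b_2^2)\Omega x_3\bigr).
\end{gathered}
\end{equation}
In the variable $z$ this is a Fuchsian system with singular points $\pm1$ and $\infty$. The exponents at $z=1$ are $\ell_j/2\alpha$, $j=1,2,3$. The exponents at $z=-1$ are the same, by the symmetry $(t,z,x_2)\mapsto(-t,-z,-x_2)$. The exponents at infinity do not depend on $\Omega$.

Let $F$ be an additional integral. We take $\Omega\ne0$ small and outside a countable set, so that the following three conditions hold.
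\begin{enumerate}
\item[(i)] $F$ restricts to a non-constant meromorphic function on the energy level near the circle $x=0$.
\item[(ii)] For $k\in\Z^3$, the number $\sum k_j\ell_j/\alpha$ is an integer only if $k_1=k_2=k_3$.
\item[(iii)] No $(\ell_i+\ell_j)/2\alpha$ differs by an integer from an eigenvalue of the residue at infinity, taken with either sign.
\end{enumerate}
Condition (ii) can be met because, if $\sum k_j\ell_j$ is constant, then $k_2=k_3$ by growth, and then $k_1=k_2$ since $\ell_1$ is not constant. Condition (iii) can be met because no sum $\ell_i+\ell_j$ is constant.

On the energy level, $(\varphi,x)$ are coordinates near the circle. Let $R(\varphi,x)$ be the lowest part in $x$ of $F$, after subtracting a constant from $F$ if necessary. It is an integral of \eqref{nve}, rational, homogeneous and non-constant in $x$. Its coefficients are meromorphic in a complex neighbourhood of the real $\varphi$-axis. This neighbourhood contains small loops around $\varphi=0$ and $\varphi=\pi$. So at a generic base point $R$ is invariant under $T_+^2$ and $T_-^2$, where $T_\pm$ are the monodromy matrices around $z=\pm1$.

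By (ii), each of $T_\pm^2$ has simple spectrum, and $R$ is a constant times a non-zero power of the product of its three eigenforms. Hence $T_+$ and $T_-$ have the same eigenforms, and so they have a common eigenvector. This gives a solution of \eqref{nve} of the form
\[
(z-1)^{\ell_i/2\alpha}(z+1)^{\ell_j/2\alpha}\cdot(\text{a rational vector function}).
\]
Its growth at infinity contradicts (iii).
\end{proof}

Propositions \ref{nonhess} and \ref{hess} complete the proof of Theorem \ref{main}.

\section{Conclusion}

For a rattleback the spectrum of a permanent rotation is not symmetric about the origin. This is why real equilibria already decide the question in almost all cases, with no hyperbolicity condition.

The arguments of Section \ref{s6} are nevertheless needed. Take $b_1=b_3=1$, $b_2^2=2$, $\Theta_{11}=1.02$, $\Theta_{22}=\Theta_{33}=1$, $\Theta_{12}=0.2$ and $\Theta_{13}=\Theta_{23}=0$. These values satisfy $\chi=0$, and
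\[
3\alpha+2(\ell_1+\ell_2+\ell_3)=0
\]
for every vertical rotation. So the eigenvalues of these rotations do not exclude even an analytic integral.

The case $\Theta B=B\Theta$, which includes the homogeneous triaxial ellipsoid, remains open. There the spectrum of the vertical rotations is symmetric and our method gives nothing. We expect that the balls and the bodies of revolution are the only such ellipsoids with an additional real-analytic integral.

\section{Appendix}

\emph{Proof of Proposition \ref{var}.} Let $x=\delta\gamma\in\gamma^\perp$, and let $\ell$ stand for $\Omega^{-1}d/dt$. Differentiating $r=-B\gamma/s$ gives $\delta r=-Sx/s$. The equation for $\gamma$ gives $\delta\omega=\Omega(-\Lambda x+\rho\gamma)$ with a scalar $\rho$. Since $U\gamma=A\gamma-\nu sq$, the horizontal and vertical parts of $\delta M$ are
\begin{align*}
\delta M_h&=-\Omega\,(U_h\Lambda x+Sx+\nu s\rho\,q),\\
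\langle\delta M,\gamma\rangle&=\Omega\,\bigl(A\rho+\nu s\langle q,\Lambda x\rangle-2\langle Sq,x\rangle/s\bigr).
\end{align*}
The linearization of $[\dot r,[\omega,r]]$ is $\Omega\langle\delta\dot r,q\rangle\gamma$. Hence $\delta\langle M,\gamma\rangle+\Omega\langle Sq,x\rangle/s$ is a non-zero linear integral of the variational equations. It accounts for the eigenvalue $0$. On its kernel,
\[
sA\rho=\bigl\langle q,\ (S-\nu s^2(\Lambda-1))x\bigr\rangle .
\]
The horizontal part of the equation for $M$, divided by $\Omega^2$, is
\[
(\ell+J)\,\delta M_h/\Omega+AJ\Lambda x-\nu s\rho\,Jq=\nu J(S-s^2)x .
\]
Applying $J$ and substituting $\rho$, we obtain $\cM x=0$. The coefficient of $\ell^2$ in $\cM$ is $-JVJ=\adj V$, where $V=U_h-\nu^2s^2\,q\otimes q/A$. \qed

\medskip
\emph{The entries of $\cM$.} Take an orthonormal basis $j_1$, $j_2=Jj_1$ of $\gamma^\perp$ such that $q$ is a multiple of $j_1$. Write
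\[
U_h=\begin{pmatrix}u_1&u\\u&u_2\end{pmatrix},\qquad S=\begin{pmatrix}S_1&\beta\\\beta&S_2\end{pmatrix},\qquad f=\frac{\nu|q|^2}A .
\]
Then $V_{11}=u_1-f\nu s^2$, and \eqref{M} becomes
\begin{align*}
\cM_{11}&=u_2\ell^2+\beta\ell+X_1,&\cM_{12}&=-u\ell^2-Y_2\ell+\kappa\beta-u+2f\beta,\\
\cM_{21}&=-u\ell^2+Y_1\ell+\kappa\beta-u,&\cM_{22}&=V_{11}\ell^2-(1+f)\beta\ell+X_2,
\end{align*}
where
\begin{align*}
X_1&=A-u_1+\kappa S_1-\nu s^2+2f(S_1+2\nu s^2),\\
X_2&=A-u_2+\kappa S_2-\nu s^2,\\
Y_1&=u_1+u_2-A-2f\nu s^2-(1+f)S_1,\\
Y_2&=u_1+u_2-A-2f\nu s^2-S_2 .
\end{align*}

\end{document}
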